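\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\ii}{{\rm i}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rema}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ballistic Transport via the Ergodic Theorem]{Ballistic Transport of One-Frequency Schr\"odinger Operators via the Ergodic Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u(t)$ solve the discrete Schr\"odinger equation
$$\ii\frac{d}{dt}u_n=-(u_{n+1}+u_{n-1})+V(\theta+n\alpha)u_n,\quad n\in\Z,$$
where $\alpha$ is irrational. Zhang and Zhao proved that if $V$ is analytic and the spectrum is purely absolutely continuous for a.e.\ $\theta$, then the non-averaged transport exponents equal $1$ for a.e.\ $\theta$. We give a short proof based on Plancherel's identity and the ergodic theorem. It uses no reducibility, no scattering theory and no generalized eigenfunctions. It also shows that the asymptotic velocity exists and is injective, and that the $p^{\rm th}$ moment has the exact order $t^p$.
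\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

Let $\alpha\in\R\setminus\Q$, and let $V$ be a continuous real function on $\T:=\R/\Z$. The operator
$$(L_\theta u)_n=-(u_{n+1}+u_{n-1})+V(\theta+n\alpha)u_n,\quad n\in\Z,$$
generates on $\ell^2(\Z)$ the evolution
\begin{equation}\label{eq}
\ii\frac{d}{dt}u(t)=L_\theta u(t).
\end{equation}
The spreading of a solution is measured by the diffusion norms
$$\lan u\ran_p:=\Big(\sum_{n\in\Z}(|n|^p+1)|u_n|^2\Big)^{\frac12},\quad p\geq0,$$
and, for $p>0$, by the transport exponents
$$\beta_u^+(p):=\limsup_{t\to\infty}\frac{2\log\lan u(t)\ran_p}{p\log t},\qquad
\beta_u^-(p):=\liminf_{t\to\infty}\frac{2\log\lan u(t)\ran_p}{p\log t}.$$
We write $\cW^p$ for the space of $u\in\ell^2(\Z)$ with $\lan u\ran_p<\infty$.

Pure point spectrum rules out linear growth of $\lan u(t)\ran_2$, by a theorem of Simon \cite{Simon}. Absolutely continuous (a.c.) spectrum forces such growth on average over time, by the Guarneri--Combes--Last theorem \cite{Guarneri,Last}. The difficulty is to remove the average. This was done for periodic operators by Asch--Knauf \cite{AK} and Damanik--Lukic--Yessen \cite{DLY}, who constructed an asymptotic velocity operator, and for small analytic quasi-periodic potentials with Diophantine frequency by Zhao \cite{Zhao}. Zhang and Zhao \cite{ZZ} then obtained $\beta_u^\pm(p)=1$, for a.e.\ $\theta$, for every analytic one-frequency family with purely a.c.\ spectrum. Their proof rests on Avila's almost reducibility results and on the KAM scheme of Avila--Fayad--Krikorian \cite{AFK}.

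The simplest earlier proof known to us is the recent one of Chen and Li \cite{CL}, which covers arbitrary potentials. They cut the line in two and compare the dynamics with the decoupled one through Kato's theorem on wave operators for trace class perturbations. In the spectral representation of each half-line, they then bound oscillatory integrals against polynomials of growing degree, by truncating the polynomials and estimating their total variation.

Here we show that none of these steps is needed for the theorem of \cite{ZZ}. The estimate behind the time-averaged bound already suffices, once it is combined with the ergodic theorem. We prove the theorem in the following sharp form.

\begin{thm}\label{main}
Let $\alpha\in\R\setminus\Q$ and $V\in C(\T,\R)$, and assume that $L_\theta$ has purely a.c.\ spectrum for a.e.\ $\theta$. There is a set $\Theta\subset\T$ of full measure such that, for all $p\geq0$ and all $u(0)\in\cW^p\setminus\{0\}$, the solution of Eq.~\eqref{eq} satisfies:
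\begin{itemize}
\item[1)] for every $\theta\in\T$,
$$\limsup_{t\to\infty}\frac{\lan u(t)\ran_p^2}{t^p}<\infty;$$
\item[2)] for every $\theta\in\Theta$,
$$\liminf_{t\to\infty}\frac{\lan u(t)\ran_p^2}{t^p}>0.$$
\end{itemize}
Hence, for each $\eta>0$, we have $\lan u(t)\ran_p^2/t^{p+\eta}\to0$ for $\theta\in\T$ and $\lan u(t)\ran_p^2/t^{p-\eta}\to\infty$ for $\theta\in\Theta$. If $\theta\in\Theta$ and $u(0)\neq0$ decays exponentially, then $\beta_u^+(p)=\beta_u^-(p)=1$ for all $p>0$.
\end{thm}

\begin{rema}
This contains Theorem 1 of \cite{ZZ}, which gives the conclusions of the last two sentences for analytic $V$ and for $u(0)$ in certain spaces $\cW^{p'}$ with $p'\geq p$. Theorem \ref{main} also follows from \cite{CL}, where 2) is obtained for each phase with purely a.c.\ spectrum. Our argument relies on ergodicity, and gives 2) for a.e.\ phase, as in \cite{ZZ}.
\end{rema}

\begin{rema}
We use only that $V$ is bounded and measurable and that the rotation is an invertible ergodic transformation of a probability space. The proof therefore applies to every bounded ergodic potential on $\Z$.
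\end{rema}

The lower bound will come from \emph{strong ballistic transport}: for a.e.\ $\theta$ the asymptotic velocity exists and has trivial kernel (Proposition \ref{velocity}). Under reducibility assumptions, Kachkovskiy \cite{K} used Aubry duality to obtain this limit in the mean over $\theta$, and hence along a sequence of times for a.e.\ $\theta$. Ge and Kachkovskiy \cite{GK} obtained the full limit, for every $\theta$, under quantitative reducibility assumptions. To our knowledge Proposition \ref{velocity} is new without such assumptions.

\medskip

\noindent{\bf Idea of Proof.}
The displacement up to time $t$ is $tA_t$, where $A_t$ is the time average of a bounded operator, the velocity. We want $A_t$ to converge strongly to an injective operator $Q$.
\begin{itemize}
\item In the mean over $\theta$, convergence is an instance of von Neumann's ergodic theorem. This produces $Q$. By Birkhoff's theorem, the columns of $A_T-Q$ are then small on average over the lattice, for suitable large $T$ (Lemma \ref{mean}).
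\item During a time $t$, an a.c.\ wave packet visits $O(t)$ sites and spends a bounded time at each. So an operator whose columns are small on average over the lattice is also small on average along the trajectory (Lemma \ref{average}).
\end{itemize}
We apply the second fact twice. For $A_T-Q$ it gives $A_t\to Q$ at a fixed phase and along all times. For the identity operator it gives $\ker Q=\{0\}$.

The application to the identity is the argument of Guarneri, Combes and Last. The Hilbert space of covariant operators in the first step, with the commutator acting on it as a self-adjoint operator, is the standard setting for phase-averaged transport; see Schulz-Baldes--Bellissard \cite{SB}. The passage from $Q$ to the moments follows \cite{DLY}. What we add is the application of the time-averaged estimate to $A_T-Q$.

\section{Preliminaries and notations}

When $\theta$ is fixed we write $L=L_\theta$ and $\psi(s):=e^{-\ii sL}\psi$. The canonical basis of $\ell^2(\Z)$ is $\{\delta_n\}$, and inner products are linear in the second variable.

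\subsection{Position and velocity}
Let $(X\psi)_n:=n\psi_n$ and $(S\psi)_n:=\psi_{n-1}$. The position $X$ is self-adjoint with domain $\cW^2$. The velocity
$$A:=\ii(LX-XL)=\ii(S-S^{-1})$$
extends to a self-adjoint operator of norm $2$. For a bounded operator $B$ and $t>0$, put
$$M_t(B):=\frac1t\int_0^te^{\ii sL}Be^{-\ii sL}\,ds,\qquad A_t:=M_t(A).$$
Then $A_t$ is self-adjoint and $\|A_t\|\leq2$.

Since $L$ is also bounded on the Hilbert space $\cW^2$, the group $e^{-\ii sL}$ preserves $\cW^2$ and is differentiable there. Integrating the derivative of $e^{\ii sL}Xe^{-\ii sL}\varphi$ gives
\begin{equation}\label{heis}
e^{\ii tL}Xe^{-\ii tL}\varphi=X\varphi+tA_t\varphi,\quad\varphi\in\cW^2.
\end{equation}
Conjugating $A_t$ by $e^{\ii sL}$ shifts its interval of integration by $s$, so
\begin{equation}\label{shift}
\|e^{\ii sL}A_te^{-\ii sL}-A_t\|\leq\frac{4|s|}{t}.
\end{equation}
Since $M_t(A_T)=M_T(A_t)$, averaging \eqref{shift} over $s\in[0,T]$ yields
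\begin{equation}\label{twice}
\|M_t(A_T)-A_t\|\leq\frac{2T}{t}.
\end{equation}

\subsection{Vectors with bounded spectral density}\label{regular}
Call $\psi\in\ell^2(\Z)$ \emph{regular} if its spectral measure for $L$ is $w(E)\,dE$ with $w$ bounded, and set $K_\psi:=2\pi\|w\|_\infty$. If $\psi$ is any vector with a.c.\ spectral measure $w\,dE$, then the vectors ${\bf 1}_{\{w\leq m\}}(L)\psi$ are regular and tend to $\psi$ as $m\to\infty$.

A regular vector satisfies the classical inequality (cf.\ Rosenblum \cite{Rosenblum})
\begin{equation}\label{planch}
\int_\R|\lan\varphi,\psi(s)\ran|^2\,ds\leq K_\psi\|\varphi\|^2,\quad\varphi\in\ell^2(\Z).
\end{equation}
Indeed, the projection of $\varphi$ on the cyclic subspace of $\psi$ is $g(L)\psi$, with $\int|g|^2w\,dE\leq\|\varphi\|^2$. Thus $\lan\varphi,\psi(s)\ran=\int e^{-\ii sE}\,\overline g\,w\,dE$, and by Plancherel's identity the left side of \eqref{planch} equals $2\pi\int|g|^2w^2\,dE$.

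\subsection{Two classical theorems}
Apart from the spectral theorem and Plancherel's identity, we quote the following textbook facts.

\smallskip
\noindent{\bf (B)} (Birkhoff's theorem \cite[Theorem 1.14]{Walters}, for the rotations by $\pm\alpha$.) If $f\in L^1(\T)$, then $\frac1{2N}\sum_{|n|\leq N}f(\theta+n\alpha)\to\int_\T f$ as $N\to\infty$, for a.e.\ $\theta$.

\smallskip
\noindent{\bf (C)} (\cite[Theorems VIII.25(a) and VIII.20(b)]{RS}.) If $Y_j$, $Y$ are self-adjoint and $Y_j\varphi\to Y\varphi$ for all $\varphi$ in a common core, then $f(Y_j)\to f(Y)$ strongly for every bounded continuous function $f$ on $\R$.

\subsection{Notations}
For real $N>0$, let $P_N$ be the orthogonal projection on the sites $|n|\leq N$. For a bounded operator $B$ and a vector $\psi\in\ell^2(\Z)$, define
$$\|B\|_*:=\limsup_{N\to\infty}\Big(\frac1{2N}\sum_{|n|\leq N}\|B\delta_n\|^2\Big)^{\frac12},\qquad
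v(\psi):=\limsup_{t\to\infty}\|A_t\psi\|.$$
The identity operator has $\|I\|_*=1$. The speed $v$ is a seminorm with $v(\psi)\leq2\|\psi\|$, so it is continuous on $\ell^2(\Z)$.

\section{Time averages and space averages}

The following estimate holds at every phase.

\begin{lemma}\label{average}
Let $\psi$ be regular, $B$ a bounded operator and $c>0$. Then
$$\limsup_{t\to\infty}\frac1t\int_0^t\|B\psi(s)\|\,ds\leq\sqrt{2cK_\psi}\,\|B\|_*+\frac{v(\psi)}{c}\,\|B\|.$$
\end{lemma}

\begin{proof}
We start from
$$\|B\psi(s)\|\leq\|BP_{ct}\psi(s)\|+\|B\|\,\|(I-P_{ct})\psi(s)\|.$$
For the first term, apply \eqref{planch} to $\varphi=P_{ct}B^*\delta_m$ and sum over $m\in\Z$:
$$\int_\R\|BP_{ct}\psi(s)\|^2\,ds\leq K_\psi\sum_{m\in\Z}\|P_{ct}B^*\delta_m\|^2=K_\psi\sum_{|n|\leq ct}\|B\delta_n\|^2.$$
By the Cauchy--Schwarz inequality,
$$\limsup_{t\to\infty}\frac1t\int_0^t\|BP_{ct}\psi(s)\|\,ds\leq\sqrt{2cK_\psi}\,\|B\|_*.$$
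For the second term, take any $\varphi\in\cW^2$. By \eqref{heis}, for $0<s\leq t$,
$$\|(I-P_{ct})\psi(s)\|\leq\|\psi-\varphi\|+\frac{\|X\varphi(s)\|}{ct}
\leq\|\psi-\varphi\|+\frac{\|X\varphi\|}{ct}+\frac{\|A_s\varphi\|}{c}.$$
Therefore
$$\limsup_{t\to\infty}\frac1t\int_0^t\|(I-P_{ct})\psi(s)\|\,ds\leq\|\psi-\varphi\|+\frac{v(\varphi)}{c}.$$
Letting $\varphi\to\psi$ in $\ell^2(\Z)$ finishes the proof.
\end{proof}

\section{The asymptotic velocity}

\begin{prop}\label{velocity}
Under the assumptions of Theorem \ref{main}, there is a set $\Theta\subset\T$ of full measure such that, for $\theta\in\Theta$, the operators $A_t$ converge strongly as $t\to\infty$ to a bounded self-adjoint operator $Q$ with $\ker Q=\{0\}$.
\end{prop}

The candidate for the limit comes from the next lemma, which needs no spectral assumption.

\begin{lemma}\label{mean}
There is a sequence $T_k\to\infty$ with the following property. For a.e.\ $\theta$ there is a self-adjoint operator $Q$, commuting with $L$, such that $\|Q\|\leq2$ and $\|A_{T_k}-Q\|_*\to0$.
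\end{lemma}

\begin{proof}
Call a norm-continuous family $(B_\theta)_{\theta\in\T}$ of bounded operators \emph{covariant} if $B_{\theta+\alpha}=S^{-1}B_\theta S$. These families form an algebra containing $L$ and $A$. Each is determined by its column $b(\theta):=B_\theta\delta_0$, through
\begin{equation}\label{column}
B_\theta\delta_n=S^nb(\theta+n\alpha).
\end{equation}
Since $L_\theta\delta_0=V(\theta)\delta_0-\delta_1-\delta_{-1}$, the column of ${\rm ad}_LB:=LB-BL$ is
$$(\cL b)(\theta):=(L_\theta-V(\theta))\,b(\theta)+Sb(\theta+\alpha)+S^{-1}b(\theta-\alpha).$$
This formula defines a bounded self-adjoint operator $\cL$ on $\cH:=L^2(\T,\ell^2(\Z))$: the first term is self-adjoint, and the other two are a unitary operator and its inverse.

Let $a$ and $a_t$ be the columns of $A$ and $A_t$. The expansion $A_t=\sum_{j\geq0}\frac{(\ii t)^j}{(j+1)!}\,{\rm ad}_L^{\,j}A$ converges in norm, uniformly in $\theta$. Hence
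$$a_t=h(t\cL)\,a,\qquad h(x):=\int_0^1e^{\ii sx}\,ds.$$
On $\R$ we have $|h|\leq1$ and $h(tx)\to{\bf 1}_{\{0\}}(x)$ as $t\to\infty$. By the spectral theorem, $a_t$ converges in $\cH$ to some $q$. Choose $T_k\to\infty$ so that $a_{T_k}\to q$ almost everywhere.

For a.e.\ $\theta$ this convergence holds at all the points $\theta+n\alpha$. By \eqref{column} and the bound $\|A_{T_k}\|\leq2$, the operators $A_{T_k}$ then converge strongly to a self-adjoint $Q$ with $\|Q\|\leq2$ and $Q\delta_n=S^nq(\theta+n\alpha)$. By \eqref{shift}, $Q$ commutes with every $e^{\ii sL}$, hence with $L$. Finally, (B) gives, for a.e.\ $\theta$ and all $k$,
$$\|A_{T_k}-Q\|_*^2=\lim_{N\to\infty}\frac1{2N}\sum_{|n|\leq N}\|(a_{T_k}-q)(\theta+n\alpha)\|^2=\|a_{T_k}-q\|_{\cH}^2,$$
and the right side tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{velocity}]
Let $\Theta$ be the set of phases at which the conclusion of Lemma \ref{mean} holds and the spectrum is purely a.c. Fix $\theta\in\Theta$.

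\emph{Convergence.} Let $\psi$ be regular and put $B_k:=A_{T_k}-Q$, so that $\|B_k\|\leq4$. Since $M_t(Q)=Q$, inequality \eqref{twice} gives
$$\|(A_t-Q)\psi\|\leq\frac{2T_k}{t}\|\psi\|+\|M_t(B_k)\psi\|\leq\frac{2T_k}{t}\|\psi\|+\frac1t\int_0^t\|B_k\psi(s)\|\,ds.$$
By Lemma \ref{average}, for all $k$ and all $c>0$,
$$\limsup_{t\to\infty}\|(A_t-Q)\psi\|\leq\sqrt{2cK_\psi}\,\|B_k\|_*+\frac{8\|\psi\|}{c}.$$
Letting $k\to\infty$ and then $c\to\infty$, we get $A_t\psi\to Q\psi$. Regular vectors are dense and $\|A_t\|\leq2$, so $A_t\to Q$ strongly.

\emph{Injectivity.} The spectral projections of $L$ commute with $Q$, so they preserve $\ker Q$. By Subsection \ref{regular}, the regular vectors of $\ker Q$ are dense in $\ker Q$. Such a vector has $v(\psi)=\|Q\psi\|=0$, so Lemma \ref{average} with $B=I$ gives $\|\psi\|\leq\sqrt{2cK_\psi}$ for every $c>0$. Thus $\psi=0$.
\end{proof}

\section{Growth of the diffusion norm}

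We now prove Theorem \ref{main}. The case $p=0$ is the conservation of the $\ell^2$ norm, so let $p>0$.

\subsection{Ballistic upper bound}
This bound is well known (see \cite{ZZ,CL}), and we include the usual argument with truncated weights. Fix $\theta\in\T$, $t\geq1$ and $N>0$, and put
$$\omega_n:=(t+\min(|n|,N))^p,\qquad F(s):=\sum_{n\in\Z}\omega_n|u_n(s)|^2.$$
Since $(1+1/t)^p-1\leq e^{p/t}-1\leq e^p/t$, we have $|\omega_{n+1}-\omega_n|\leq\frac{e^p}{t}\min(\omega_n,\omega_{n+1})$. The weight is bounded, so Eq.~\eqref{eq} gives
$$F'(s)=2\sum_{n\in\Z}(\omega_{n+1}-\omega_n)\,{\rm Im}\big(\overline{u_n(s)}\,u_{n+1}(s)\big)\leq\frac{2e^p}{t}F(s).$$
Hence $F(t)\leq C_pF(0)$ with $C_p:=\exp(2e^p)$. Letting $N\to\infty$,
$$\sum_{n\in\Z}|n|^p|u_n(t)|^2\leq C_p\sum_{n\in\Z}(t+|n|)^p|u_n(0)|^2\leq C_p\,t^p\sum_{n\in\Z}(1+|n|)^p|u_n(0)|^2.$$
The last sum is finite for $u(0)\in\cW^p$, which proves 1).

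\subsection{Ballistic lower bound}
Let $\theta\in\Theta$, with $\Theta$ and $Q$ as in Proposition \ref{velocity}. The operators $Y_t:=t^{-1}e^{\ii tL}Xe^{-\ii tL}$ are self-adjoint with domain $\cW^2$, which is also a core for the bounded operator $Q$. By \eqref{heis},
$$Y_t\varphi=t^{-1}X\varphi+A_t\varphi\longrightarrow Q\varphi,\quad\varphi\in\cW^2.$$
Apply (C), along any sequence of times tending to infinity, to $f(x):=\min(|x|^p,1)$:
$$\frac{\lan u(t)\ran_p^2}{t^p}\geq\sum_{n\in\Z}f\Big(\frac nt\Big)|u_n(t)|^2=\lan u(0),f(Y_t)u(0)\ran\longrightarrow\lan u(0),f(Q)u(0)\ran.$$
The limit is positive, because $u(0)\neq0$, $f>0$ on $\R\setminus\{0\}$, and $\ker Q=\{0\}$. This proves 2), and with it Theorem \ref{main}.\qed

\end{document}
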